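\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb,mathrsfs}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\g}{{\mathfrak g}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{Perturbation from symmetry in Hamiltonian systems:\\
a polynomial counterexample and the sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\small
{\sc Abstract.}
We show that a perturbation of lower order can destroy all the periodic solutions of a symmetric superquadratic Hamiltonian system. The examples are polynomial, with smooth time-periodic coefficients. Their leading part is convex, is invariant under a circle action and has any prescribed even degree from six on, while the perturbation is cubic. Every solution grows exponentially in both directions of time. Three is the least possible degree for such a perturbation; for nonpolynomial perturbations, the threshold is quadratic growth.
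\end{quote}

\section{Introduction}

Since the work of Ambrosetti and Rabinowitz~\cite{AmbRab} it has been known that an even superquadratic functional has, under mild compactness assumptions, an unbounded sequence of critical values. Around 1980, Struwe~\cite{Str1}, Bahri and Berestycki~\cite{BahBer1} and Rabinowitz~\cite{Rab1} found that this multiplicity may survive when the symmetry is broken by a term of lower order, however large its coefficients. Their method, called {\em perturbation from symmetry}, was refined in~\cite{BahLio,Bol} and has been applied to many equations, including strongly indefinite ones~\cite{Mai,Tar}. See~\cite[Ch.~10]{Rab2} or~\cite[Section~II.7]{Str2} for an account.

\medbreak

For Hamiltonian systems the basic result is due to Bahri and Berestycki~\cite{BahBer2}. Let $H_0\in C^2(\R^{2N})$ satisfy $0<\mu H_0(z)\le\langle\nabla H_0(z),z\rangle$ for some $\mu>2$ and all large $|z|$, and suppose that
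$$
a|z|^{p+1}-b\le H_0(z)\le a'|z|^{q+1}+b'\,,\qquad a,a'>0\,,\quad 1<p\le q<2p+1\,.
$$
Then $\dot z=J\nabla H_0(z)+f(t)$ has infinitely many $T$-periodic solutions for every smooth $T$-periodic forcing $f$. Here $J$ is the standard symplectic matrix, and the broken symmetry is translation in time. The growth assumptions were weakened by Long~\cite{Lon2}, who also treated second order systems~\cite{Lon1}.

\medbreak

The method needs more than a perturbation of lower order: the perturbation must grow slowly enough to be dominated by the gaps between consecutive minimax levels. This has left open the following question: {\em is the restriction only a defect of the method, so that every perturbation of lower order leaves infinitely many solutions?} We give a negative answer for first order Hamiltonian systems, already among polynomial Hamiltonians, and we determine the growth rate at which multiplicity is lost.

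\medbreak

To state the results, we identify $\R^{2N}$ with $\C^N$ in such a way that $J$ is multiplication by $i$. We write $\langle\cdot,\cdot\rangle$ for the real scalar product, and consider the system
$$
\dot z=J\nabla H(t,z)\,,\qquad H(t,z)=P(t,z)+W(t,z)\,.
\leqno{\hspace{5mm}(HS)}
$$
Both $P$ and $W$ are $C^\infty$-smooth in $(t,z)$ and $T$-periodic in $t$, the period $T>0$ being arbitrary. Given an integer $m\ge2$, let $\mathscr C$ be the set of real homogeneous polynomials of degree $2m$ which are invariant under the rotations $z\mapsto e^{i\theta}z$ and have positive definite Hessian away from the origin. We call $P$ a {\em symmetric leading part of degree $2m$} if $P(t,\cdot)\in\mathscr C$ for every $t$. In particular, $P(t,\cdot)$ is then even, convex, and positive for $z\ne0$.

\medbreak

We say that $(HS)$ is {\em escaping} if each of its solutions is defined on $\R$ and satisfies
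$$
\liminf_{|t|\to\infty}\,2^{-|t|/T}|z(t)|>0\,.
$$
Such a system has no periodic solution of any period, and no solution which is bounded on a half-line. Our main result reads as follows.

\begin{theorem}\label{main1}
Let $N\ge2$ and $m\ge3$. There exist a symmetric leading part $P$ of degree $2m$ and a perturbation
$$
W(t,z)=W_3(t,z)+\langle f(t),z\rangle\,,
$$
with $W_3(t,\cdot)$ a homogeneous cubic polynomial, such that $(HS)$ is escaping.
\end{theorem}

The degree of the perturbation does not depend on $m$, so that no gap between the two degrees is wide enough to save the periodic solutions. The second result locates the threshold.

\begin{theorem}\label{main2}
Let $m\ge2$, and consider perturbations $W$ whose Hessian with respect to $z$ is bounded.
\begin{enumerate}
\item[(a)] If $|W(t,z)-W(t,-z)|\le C(1+|z|^\sigma)$ for some $C>0$ and $0<\sigma<2$, then $(HS)$ has an unbounded sequence of $T$-periodic solutions, for every symmetric leading part $P$ of degree $2m$.
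\item[(b)] If $N\ge2$, there exist a symmetric leading part $P$ of degree $2m$ and a perturbation $W$ with bounded Hessian such that $(HS)$ is escaping. In particular, (a) fails for $\sigma=2$.
\end{enumerate}
\end{theorem}

Part {\em (a)} covers all polynomials $W$ of degree at most two. Hence the unperturbed systems do have infinitely many $T$-periodic solutions, and the degree three in Theorem~\ref{main1} cannot be lowered. This part is obtained by the classical method; the new phenomenon is in Theorems~\ref{main1} and~\ref{main2}{\em (b)}.

\medbreak

The dependence of $P$ on time is essential in our construction. We do not settle the case of an autonomous leading part, nor the corresponding question for scalar elliptic equations studied in~\cite{BahLio}. We also do not know whether Theorem~\ref{main1} holds for $m=2$.

\medbreak

The strategy is to factor the Poincar\'e map into a map that we control and a very strong integrable twist, which moves each point along its circle $\{e^{i\theta}z\}$. If the first map never sends a point into its own circle, there are no fixed points, whatever the strength of the twist. Periodic solutions are excluded in a similar way, with rays in place of circles, in~\cite[Section~3]{FonUre}. The homogeneous maps that we use for this purpose are those behind Cant's contactomorphisms of the sphere without translated points~\cite{Can}. The difficulty is to produce such a map, at all large amplitudes at once, from a cubic term, since the leading part makes an unbounded number of turns in each period and tends to average the perturbation out. We let the leading part pass through a $1:2$ resonance finitely many times, and we choose it between the passages so that the accumulated twist commutes {\em exactly} with the effect of the next passage.

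\medbreak

In Section~\ref{sec2} we describe the model map. In Section~\ref{sec3} we deduce Theorems~\ref{main1} and~\ref{main2}{\em (b)} from an approximation result, Theorem~\ref{approx}. In Section~\ref{sec4} this result is reduced to the study of a single passage through resonance, which is carried out in Section~\ref{sec5}. Theorem~\ref{main2}{\em (a)} is proved in the Appendix.

\medbreak

When $N=1$, a superquadratic system whose solutions are globally defined always has a $T$-periodic solution; see~\cite{CagGid} and the references therein. Accordingly, we assume $N\ge2$ in Sections~\ref{sec2}--\ref{sec5}.

\section{A focusing flow in $\C^N$}\label{sec2}

In this section we introduce the map which our Poincar\'e maps will imitate at infinity. We write $X_K=i\nabla K$ for the Hamiltonian vector field of a function $K$, and $e_1=(1,0,\dots,0)$. Let $\mathfrak h$ be the space of real functions on $\C^N$ which are smooth away from the origin and positively homogeneous of degree two. For $K\in\mathfrak h$, the field $X_K$ is globally Lipschitz continuous and positively homogeneous of degree one, and so are the maps $\phi_K^t$ of its flow.

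\medbreak

We shall need two elements of $\mathfrak h$, namely
\begin{equation}\label{K12}
K_1(z)=-|z|\,\im z_1\,,\qquad K_2(z)=\im(z_1\bar z_2)\,.
\end{equation}
The flow of $K_2$ solves $\dot z_1=-z_2$, $\dot z_2=z_1$, the other coordinates being constant. The flow of $K_1$ induces on the sphere of directions a north--south dynamics which is well known in contact geometry, see~\cite{Can,CanHed,EliKimPol}. We use it in the following quantitative form.

\begin{lemma}\label{focus}
Given $0<\delta<1$, let $e^s=\delta^{-2}$ and $g=\phi_{K_2}^{\pi/2}\circ\phi_{K_1}^{s}$. Denote by $g_1$ the first complex component of $g$. Then:
\begin{enumerate}
\item[(i)] $|g(y)|\ge|y|/(4\delta^2)$, whenever $\re y_1\ge-|y|/2$;
\item[(ii)] $|g_1(y)|\le\delta\,(|g(y)|+|y|)$, for every $y\in\C^N$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $X_{K_1}(z)=|z|e_1-(\im z_1)\,iz/|z|$. Along a nonzero solution, the functions $r=|z|$ and $x=\re z_1$ therefore satisfy
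$$
\dot r=x\,,\qquad \dot x=r+(\im z_1)^2/r\ge r\,.
$$
Thus $e^{-t}(r+x)$ is nondecreasing and $e^{t}(r-x)$ is nonincreasing. For $z=\phi_{K_1}^s(y)$ we obtain
$$
|z|+\re z_1\ge\delta^{-2}(|y|+\re y_1)\,,\qquad |z|-\re z_1\le2\delta^2|y|\,.
$$
Since $|g(y)|=|z|$, the first inequality gives {\em (i)}. Since $g_1(y)=-z_2$, the second one gives
$$
|g_1(y)|^2\le|z|^2-(\re z_1)^2\le4\delta^2|z|\,|y|\le\delta^2(|z|+|y|)^2\,,
$$
which is {\em (ii)}.
\end{proof}

\section{Assembling the Hamiltonian}\label{sec3}

Here we prove Theorems~\ref{main1} and~\ref{main2}{\em (b)}, taking Theorem~\ref{approx} below for granted. The two results are treated together. Until the end of Section~\ref{sec5} we work in one of the following settings:
\begin{itemize}
\item {\em the cubic case}: $m\ge3$, and $\mathscr W$ is the space of real homogeneous cubic polynomials on $\C^N$;
\item {\em the quadratic case}: $m\ge2$, and $\mathscr W$ is the space of smooth real functions on $\C^N$ with bounded Hessian.
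\end{itemize}
The set $\mathscr C$ is an open convex cone in the space of rotation invariant homogeneous polynomials of degree $2m$, and it contains the $m$-th power of every positive definite Hermitian form. Both $\mathscr C$ and $\mathscr W$ are preserved by unitary changes of variables. We set $Q_0(z)=|z|^2/2$ and denote by
$$
\TT_b(z)=e^{\,ibm\,Q_0(z)^{m-1}}z
$$
the flow of $Q_0^m$ at time $b$.

\begin{definition}[Blocks]
A {\em block} is a smooth Hamiltonian $H=P+W$, defined for $t$ in a compact interval, such that:
\begin{enumerate}
\item[{\bf[1.]}] $P(t,\cdot)\in\mathscr C$ for every $t$, and $P(t,\cdot)=Q_0^m$ near both ends of the interval;
\item[{\bf[2.]}] $W$ is a finite sum of terms $\chi(t)V(z)$, where $V\in\mathscr W$ and $\chi$ is smooth and vanishes near both ends of the interval.
\end{enumerate}
\end{definition}

Let $H$ be a block, possibly with a smooth linear term $\langle f(t),z\rangle$ added. For $C$ large, $H+C$ is comparable with $1+|z|^{2m}$, and $|\partial_tH|$ is bounded by a multiple of $H+C$. By Gronwall's lemma, all solutions are defined on the whole interval, and there is a constant $C'$ such that
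\begin{equation}\label{energy}
1+|z(t)|\le C'(1+|z(t')|)\qquad\text{for all solutions $z$ and all times $t,t'$.}
\end{equation}
In particular, a block has a Poincar\'e map, from the initial to the final time, defined on all of $\C^N$.

\begin{definition}[Realizable maps]\label{real}
A continuous map $S:\C^N\to\C^N$ is {\em realizable} if, for every $b\in\R$, there exist $b'\in\R$ and a block whose Poincar\'e map $\Phi$ satisfies
$$
\Phi\circ\TT_b=\TT_{b'}\circ S\,.
$$
\end{definition}

Notice that the block may depend on $b$, while $S$ does not. Since blocks can be concatenated, {\em the composition of two realizable maps is realizable}. Since unitary maps $U$ commute with $\TT_b$, {\em if $S$ is realizable then so is $U^{-1}SU$}. We measure the size at infinity of a continuous map $F:\C^N\to\C^N$ by
$$
\|F\|=\limsup_{|z|\to\infty}\frac{|F(z)|}{|z|}\,.
$$

\begin{theorem}\label{approx}
Let $K_1,K_2$ be given by~\eqref{K12}. For all $s,t\in\R$ and $\delta>0$ there is a realizable map $S$ with $\|S-\phi_{K_2}^t\circ\phi_{K_1}^s\|<\delta$.
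\end{theorem}

This theorem will be proved in Sections~\ref{sec4} and~\ref{sec5}. It gives no information on bounded sets, and these will be handled by a short linear pulse.

\begin{proof}[Proof of Theorems~\ref{main1} and~\ref{main2}(b)]
Fix $\delta=10^{-3}$, let $g$ be as in Lemma~\ref{focus}, and choose a realizable map $S$ with $\|S-g\|<\delta$. By continuity, there is $R>0$ such that
\begin{equation}\label{Sg}
|S(y)-g(y)|\le\delta(|y|+R)\,,\qquad\text{for every }y\in\C^N.
\end{equation}

{\em First step: the pulse.} For $0<\varepsilon<1$, let $p\ge0$ be a smooth function with integral $1$, supported in $]0,\varepsilon[$. On the interval $[0,1]$ we take the Hamiltonian $Q_0^m-Rp(t)\langle ie_1,z\rangle$, whose system is
$$
\dot z=im\,Q_0(z)^{m-1}z+Rp(t)e_1\,.
$$
Its Poincar\'e map is $\TT_1\circ F$, where $F(z(0))=\TT_{-\varepsilon}(z(\varepsilon))$. Setting $\Omega(t)=\int_0^tmQ_0(z(t'))^{m-1}dt'$, we have
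$$
z(t)=e^{i\Omega(t)}\Big(z(0)+R\Big(\int_0^tp(t')e^{-i\Omega(t')}dt'\Big)e_1\Big)\,.
$$
Consequently, for every $z\in\C^N$,
\begin{equation}\label{F1}
\big|\,|F(z)|-|z|\,\big|\le R\,,\qquad |F_1(z)|\le|z_1|+R\,.
\end{equation}
If $|z(0)|\le10R$, then $|z(t)|\le11R$, so that all the rotation angles involved in $F$ are $O(\varepsilon)$. We fix $\varepsilon$ so small that
\begin{equation}\label{F2}
|F(z)-z-Re_1|\le R/10\,,\qquad\text{if }|z|\le10R\,.
\end{equation}

We follow the pulse by the block given by Definition~\ref{real} for $S$ and $b=1$, extend periodically, and rescale time so that the period is $T$. The resulting Hamiltonian is smooth and has the form required in Theorem~\ref{main1} or in Theorem~\ref{main2}{\em (b)}, according to the case. Its solutions are defined on $\R$, and its Poincar\'e map is $\TT_{b'}\circ S\circ F$.

\medbreak

{\em Second step: an invariant expanding region.} Given $y\in\C^N$, put
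$$
z=\TT_{b'}(S(y))\,,\qquad y'=F(z)\,,\qquad\varrho=\max\{|z|,10R\}\,,
$$
and consider the set
$$
\mathscr U=\{y\in\C^N:\ |y|\ge R/2\,,\ \re y_1\ge-|y|/2\}\,.
$$
We claim that:
\begin{enumerate}
\item[$(\star)$] if $y'\notin\mathscr U$, then $|y|>40R$ and $|y|\ge2|y'|$;
\item[$(\star\star)$] if $y\in\mathscr U$, then $y'\in\mathscr U$ and $|y'|\ge2|y|$.
\end{enumerate}
The twist $\TT_{b'}$ preserves the modulus of each coordinate. Hence~\eqref{Sg} and Lemma~\ref{focus}{\em (ii)} give
$$
|z_1|\le3\delta\,(|z|+|y|+R)\,.
$$
Suppose that $|y|\le4\varrho$, so that $|z_1|\le\varrho/50$. If $|z|\ge10R$, then~\eqref{F1} yields $|y'|\ge0.9\,\varrho$ and $|y'_1|\le0.12\,\varrho$. If $|z|<10R$, then~\eqref{F2} yields $\re y_1'\ge R-R/5-R/10$. We have thus shown that
\begin{equation}\label{enter}
|y|\le4\varrho\quad\Longrightarrow\quad y'\in\mathscr U\,.
\end{equation}
Since $|y'|\le1.1\,\varrho$ in any case, $(\star)$ follows. Let now $y\in\mathscr U$. Then $R\le2|y|$, and by~\eqref{Sg} and Lemma~\ref{focus}{\em (i)},
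$$
|z|\ge\Big(\frac1{4\delta^2}-3\delta\Big)|y|\ge4|y|\,.
$$
Therefore~\eqref{enter} applies, and $|y'|\ge|z|-R\ge2|y|$. This proves $(\star\star)$.

\medbreak

{\em Third step: conclusion.} Let $z(t)$ be any solution, and set $y^{(n)}=F(z(nT))$ for $n\in\Z$, so that $y^{(n+1)}=(y^{(n)})'$. By $(\star)$, this sequence cannot stay outside $\mathscr U$ for all $n\ge0$, since its norm would tend to zero while remaining above $40R$. By $(\star\star)$, once it has entered $\mathscr U$ its norm at least doubles at each step.

On the other hand, $(\star\star)$ and the bound $|y|\ge R/2$ on $\mathscr U$ show that $y^{(-n)}\in\mathscr U$ implies $|y^{(0)}|\ge2^nR/2$. Hence $y^{(-n)}\notin\mathscr U$ for all large $n$, and then $(\star)$ gives $|y^{(-n-1)}|\ge\max\{40R,2|y^{(-n)}|\}$. Altogether,
$$
\liminf_{|n|\to\infty}2^{-|n|}|y^{(n)}|>0\,.
$$
In view of~\eqref{F1} and~\eqref{energy}, the system is escaping.
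\end{proof}

\section{Poisson brackets and unitary averages}\label{sec4}

The purpose of this section is to derive Theorem~\ref{approx} from the existence of a single family of realizable maps close to the identity. We set
$$
I_j=\tfrac12|z_j|^2\,,\qquad Q=Q_0+I_2\,,\qquad M=z_1^2\,\bar z_2\,.
$$
The flow of $Q$ is
$$
\mathcal R_\varphi(z)=(e^{i\varphi}z_1,e^{2i\varphi}z_2,e^{i\varphi}z_3,\dots,e^{i\varphi}z_N)\,,
$$
and it leaves the monomial $M$ invariant. The following result is proved in Section~\ref{sec5}.

\begin{proposition}\label{kick}
There exist $a\in\C\setminus\{0\}$, $C>0$ and realizable maps $S_c$, for $|c|\le1$, such that
$$
\|S_c-\Id-cX_{K_*}\|\le Cc^2\,,\qquad\text{where }\ K_*=\frac{\re(aM)}{\sqrt Q}\in\mathfrak h\,.
$$
\end{proposition}

We call a map $g$ {\em approximable} if $\|S-g\|$ can be made arbitrarily small with $S$ realizable, and we define
$$
\g=\{K\in\mathfrak h:\ \phi_K^t\text{ is approximable for every }t\in\R\}\,.
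$$
For continuous maps of finite size, and $g$ Lipschitz continuous, one has
\begin{equation}\label{norms}
\|F\circ G\|\le\|F\|\,\|G\|\,,\qquad\|g\circ F-g\circ G\|\le{\rm Lip}(g)\,\|F-G\|\,.
\end{equation}
It follows that
$$
\|S'\circ S-g'\circ g\|\le\|S'-g'\|\,\|S\|+{\rm Lip}(g')\,\|S-g\|\,,
$$
so that compositions of approximable Lipschitz maps are approximable. Thus we only have to show that $K_1,K_2\in\g$. The Poisson bracket
$$
\{K,L\}=dL(X_K)=2i\sum_{j=1}^N\Big(\frac{\partial K}{\partial\bar z_j}\frac{\partial L}{\partial z_j}-\frac{\partial K}{\partial z_j}\frac{\partial L}{\partial\bar z_j}\Big)
$$
is extended bilinearly to complex valued functions. The next lemma follows a familiar pattern of geometric control theory; compare~\cite{AgrCap}.

\begin{lemma}\label{lie}
The set $\g$ is a vector space which contains $K_*$ and is closed under Poisson brackets. If $K\in\g$ and $U$ is unitary, then $K\circ U\in\g$. Finally, if $L_n\in\g$, $K\in\mathfrak h$ and $\|X_{L_n}-X_K\|\to0$, then $K\in\g$.
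\end{lemma}

\begin{proof}
We first show that a function $K\in\mathfrak h$ belongs to $\g$ provided that there are realizable maps $\Sigma_c$ with
\begin{equation}\label{crit}
\|\Sigma_c-\Id-cX_K\|=o(|c|)\,,\qquad\text{as }c\to0\,.
\end{equation}
Fix $t$ and take $c=t/n$. Then $\|\Sigma_c-\phi_K^c\|=o(1/n)$ and $\|\Sigma_c\|\le1+O(1/n)$. In the identity
$$
\Sigma_c^n-\phi_K^t=\sum_{j=0}^{n-1}\Big(\phi_K^{(n-j-1)c}\circ \Sigma_c\circ \Sigma_c^{j}-\phi_K^{(n-j-1)c}\circ\phi_K^c\circ \Sigma_c^{j}\Big)\,,
$$
the Lipschitz constants of the flow maps and the numbers $\|\Sigma_c^j\|$ are bounded independently of $j$ and $n$. By~\eqref{norms}, each term has size $o(1/n)$, uniformly in $j$. Hence $\|\Sigma_c^n-\phi_K^t\|\to0$, as required.

\medbreak

Proposition~\ref{kick} now gives $K_*\in\g$. Clearly, $\g$ is closed under multiplication by real numbers. If $K,L\in\g$, then the approximable map $\phi_K^c\circ\phi_L^c$ equals $\Id+cX_{K+L}+O(c^2)$. The commutators of $\phi_K^s$ with $\phi_L^{s}$ and with $\phi_L^{-s}$ are approximable as well, and equal $\Id\pm s^2X_{\{K,L\}}+O(s^3)$, with opposite signs. These expansions are uniform on the unit sphere, and so they hold for $\|\cdot\|$ by homogeneity. Therefore $K+L$ and $\{K,L\}$ satisfy~\eqref{crit}.

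Unitary invariance follows from $\phi^t_{K\circ U}=U^{-1}\phi_K^tU$. In the last statement, Gronwall's lemma gives $\|\phi_{L_n}^t-\phi_K^t\|\to0$, whence $K\in\g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{approx}]
We work in $\g_\C=\g+i\g$. Taking difference quotients and Riemann sums in Lemma~\ref{lie}, we see that this space is closed under differentiation along one-parameter unitary groups, and under averaging over $U(N)$ with a continuous weight. The first property means that it is preserved by $\{L,\cdot\}$ for every Hermitian form $L$, and hence also for complex combinations of such forms.

\medbreak

Applying the unitary map $z_2\mapsto iz_2$ to $K_*$, we find that $M/\sqrt Q$ and its conjugate belong to $\g_\C$. Since $\{Q,M\}=0$, their bracket is $\{M,\bar M\}/Q=8ih$, where
$$
h=\frac{I_1^2-4I_1I_2}{Q}\,.
$$
Thus $h\in\g$. The space $\g_\C$ also contains
$$
\frac1{2i}\Big\{\bar z_1z_2\,,\frac M{\sqrt Q}\Big\}=\Big(z_2\frac\partial{\partial z_1}-\bar z_1\frac\partial{\partial\bar z_2}\Big)\frac M{\sqrt Q}=k\,z_1\,,\qquad k=\frac{4I_2-2I_1}{Q^{1/2}}+\frac{I_1I_2}{Q^{3/2}}\,.
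$$
On a product of $z_1$ by a function of the actions $I_j$, the operator $\{h,\cdot\}$ acts as multiplication by $i\eta$, where
$$
\eta=\frac{\partial h}{\partial I_1}=1-\Big(1-\frac{I_1}Q\Big)^2-\frac{4I_2}{Q}\Big(1-\frac{I_1}Q\Big)\,.
$$
Consequently, $G_n=(\eta+3)^n\,k\,z_1$ belongs to $\g_\C$ for every $n\ge0$.

\medbreak

On the unit sphere we have $-2\le\eta\le1$, and $\eta=1$ exactly on the circle $|z_1|=1$, where $k=-\sqrt2$. The weights $(\eta+3)^n$ concentrate near this circle as $n\to\infty$. So, with $d\zeta$ the normalized measure on the sphere, we can fix $n$ such that
$$
\gamma:=\int G_n(\zeta)\,\bar\zeta_1\,d\zeta=\int(\eta+3)^n\,k\,|\zeta_1|^2\,d\zeta<0\,.
$$
Consider the average with respect to the Haar probability measure,
$$
\widetilde G(z)=\int_{U(N)}G_n(Uz)\,\overline{(Ue_1)_1}\,dU\,,
$$
which belongs to $\g_\C$. For $|z|=1$, write $e_1=\bar z_1z+v$, with $v$ orthogonal to the complex line $\C z$. The contribution of $v$ to the integral vanishes, because it changes sign when $U$ is composed on the right with the unitary map equal to $\Id$ on $\C z$ and to $-\Id$ on its orthogonal complement. What remains is $\gamma z_1$. By homogeneity, $\widetilde G(z)=\gamma|z|z_1$.

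We conclude that $|z|z_1\in\g_\C$, whence $K_1\in\g$. Likewise $|z|\bar z_2\in\g_\C$, and the identity $\{|z|z_1,|z|\bar z_2\}=-2iz_1\bar z_2$ shows that $K_2\in\g$.
\end{proof}

\section{Passing through the $1:2$ resonance}\label{sec5}

It remains to prove Proposition~\ref{kick}. We first define the maps $S_c$ and check that they are realizable, and then we compute them at infinity. Fix a smooth function $\chi\ge0$, supported in $]-1,1[$, with $\chi(0)=1$. We choose two more smooth functions $\beta,w:\R\to\R$ as follows:
\begin{itemize}
\item in the cubic case, $w\equiv1$ and $\beta(t)=t^\nu$, where $\nu=2m-2\ge4$;
\item in the quadratic case, $w(q)=q^{-1/2}$ for $q\ge1$, and $\beta\equiv0$.
\end{itemize}
In both cases $w(Q)\,\re M\in\mathscr W$. We let $S_c$ be the Poincar\'e map, from $t=-1$ to $t=1$, of the Hamiltonian
\begin{equation}\label{inter}
c\,\chi(t)\,w(Q)\,\re\big(e^{-i\beta(t)Q^{m-1}}M\big)\,.
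\end{equation}
This function is invariant under $\mathcal R_\varphi$. Hence $S_c$ is globally defined, preserves $Q$, and commutes with every $\mathcal R_\varphi$. In particular, it commutes with the flow of $Q^m$.

\begin{lemma}\label{absorb}
The maps $S_c$ are realizable.
\end{lemma}

\begin{proof}
If $G$ is a polynomial in the actions $I_1,\dots,I_N$, we write $[G]$ for its time-one map, which multiplies $z_j$ by $\exp(i\,\partial G/\partial I_j)$. We have $[G+G']=[G]\circ[G']$ and $\TT_b=[bQ_0^m]$.

\medbreak

Let $b\in\R$ be given, and choose $B_0$ so large that
$$
\widehat P_t:=B_0Q^m+\beta'(t)\,Q^{m-1}I_2\in\mathscr C\,,\qquad\text{for }|t|\le2\,.
$$
Taking convex combinations, we obtain a smooth path $\widetilde P_t\in\mathscr C$, $t\in[-2,2]$, of polynomials in the actions, which equals $\widehat P_t$ on $[-1,1]$ and $Q_0^m$ near $t=\pm2$. Since $\mathscr C$ is an open cone, we can choose first $B$, and then $b'$, so large that
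$$
D_-=BQ^m-bQ_0^m-\int_{-2}^0\widetilde P_t\,dt\,,\qquad D_+=b'Q_0^m-BQ^m-\int_0^2\widetilde P_t\,dt
$$
both belong to $\mathscr C$. Let $\xi\ge0$ be a smooth function with integral $1$, supported in $]1,2[$, and define
$$
P_t=\widetilde P_t+\xi(-t)D_-+\xi(t)D_+\in\mathscr C\,.
$$
By construction,
\begin{equation}\label{match}
bQ_0^m+\int_{-2}^0P_t\,dt=BQ^m\,,\qquad BQ^m+\int_0^2P_t\,dt=b'Q_0^m\,.
\end{equation}

Consider the block $H=P_t+W$ on $[-2,2]$, with $W=c\,\chi(t)\,w(Q)\,\re M$. The flow of $P_t$ from time $0$ to time $t$ is $\Theta_t=[\int_0^tP_s\,ds]$. The symplectic change of variables $z=\Theta_t(\zeta)$ turns the system of $H$ into that of $W(t,\Theta_t(\zeta))$. For $|t|\le1$ we have $\Theta_t=[tB_0Q^m+\beta(t)Q^{m-1}I_2]$. As the operator $2\,\partial/\partial I_1-\partial/\partial I_2$ annihilates $Q$, it follows that
$$
M\circ\Theta_t=e^{-i\beta(t)Q^{m-1}}M\,.
$$
The new Hamiltonian is therefore~\eqref{inter}, and the Poincar\'e map of the block is $\Phi=\Theta_2\circ S_c\circ\Theta_{-2}^{-1}$. Using~\eqref{match},
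$$
\Phi\circ\TT_b=\Theta_2\circ S_c\circ[BQ^m]=\Theta_2\circ[BQ^m]\circ S_c=\TT_{b'}\circ S_c\,.\qedhere
$$
\end{proof}

In the cubic case, a solution of amplitude $\lambda$ feels the perturbation at a rate of order $\lambda$, and the exponent $\nu$ has been chosen so that it stays in resonance for a time of order $1/\lambda$. As usual for a passage through resonance (see~\cite[Ch.~6]{ArnKozNei}), the net effect is found by stationary phase. We set
$$
a_0=\int_0^\infty e^{-i\tau^\nu}d\tau=\Gamma(1+1/\nu)\,e^{-i\pi/(2\nu)}\ne0\,.
$$

\begin{lemma}\label{osc}
Let $\psi$ be smooth and supported in $]-1,1[$, with $\psi(0)=1$. There is $C>0$ such that, for every $\lambda\ge1$ and every $f\in C^1([-\lambda,\lambda])$,
$$
\Big|\int_0^\lambda\psi(\tau/\lambda)\,e^{-i\tau^\nu}f(\tau)\,d\tau-a_0f(0)\Big|\le C\Big(\sup|f'|+\frac{\sup|f|}\lambda\Big)\,.
$$
The same estimate holds for the integral over $[-\lambda,0]$.
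\end{lemma}

\begin{proof}
Let $E(\tau)=\int_\tau^\infty e^{-is^\nu}ds$. An integration by parts shows that $E(\tau)=O(\tau^{1-\nu})$ as $\tau\to+\infty$. Since $\nu>2$, the function $E$ is integrable on $[0,+\infty[$. The integral in the statement equals
$$
a_0f(0)+\int_0^\lambda E(\tau)\,\frac d{d\tau}\big(\psi(\tau/\lambda)f(\tau)\big)\,d\tau\,,
$$
which gives the estimate. The last assertion holds because $\nu$ is even.
\end{proof}

The integrability of $E$ is the only point where we need $m\ge3$.

\begin{proof}[Proof of Proposition~\ref{kick}]
By Lemma~\ref{absorb}, only the estimate has to be checked. In the quadratic case we take $a=\int\chi$. Then $S_c=\phi_{K_*}^c$ on the set $\{Q>1\}$, and the estimate is clear.

\medbreak

In the cubic case we take $a=2a_0$. Since $S_0=\Id$, we may assume $0<|c|\le1$. Let $z$ be a point with $\lambda:=\sqrt{Q(z)}\ge1/|c|$; the constants implied below depend neither on $c$ nor on $z$. Let $\zeta(t)$ be the solution of the system of~\eqref{inter} with $\zeta(-1)=z$, and write $\zeta(t)=\lambda u(\tau)$, with $\tau=\lambda t$. Then $Q(u)=1$ and $t^\nu Q(\zeta)^{m-1}=\tau^\nu$. With the notation $M_\theta=\re(e^{-i\theta}M)$, the equation becomes
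$$
\frac{du}{d\tau}=c\,\chi(\tau/\lambda)\Big(X_{M_\theta}(u)+(m-1)\,\theta\,\partial_\theta M_\theta(u)\,X_Q(u)\Big)\,,\qquad\theta=\tau^\nu.
$$
The second term comes from the dependence of the phase on $Q$. Since $M$ is invariant under $\mathcal R_\varphi$, the solution is $u(\tau)=\mathcal R_{\varphi(\tau)}v(\tau)$, where
\begin{equation}\label{vphi}
v'=c\,\chi(\tau/\lambda)X_{M_\theta}(v)\,,\qquad\varphi'=c\,\chi(\tau/\lambda)\,(m-1)\,\theta\,\partial_\theta M_\theta(v)\,,
\end{equation}
with $v(-\lambda)=z/\lambda$ and $\varphi(-\lambda)=0$.

\medbreak

The curve $v$ stays in the compact set $\{Q=1\}$, and $v'=O(|c|)$. We have $X_{M_\theta}=\cos\theta\,X_{\re M}+\sin\theta\,X_{\im M}$. Applying Lemma~\ref{osc} to the real components of $X_{\re M}(v)$ and $X_{\im M}(v)$, we obtain
\begin{equation}\label{v}
v(\pm\lambda)=v(0)\pm\frac c2\,X_{\re(aM)}(v(0))+O(c^2)\,.
\end{equation}

The equation for $\varphi$ contains the unbounded factor $\theta$, and we remove it as follows. Let $r(\tau)=M_{\tau^\nu}(v(\tau))$. Since $\{M_\theta,M_\theta\}=0$, we have $r'=\nu\tau^{\nu-1}\partial_\theta M_\theta(v)$. Recalling that $\nu=2(m-1)$, the second equation in~\eqref{vphi} reads $\varphi'=\frac c2\chi(\tau/\lambda)\,\tau\,r'$. We integrate by parts, setting $\psi(t)=(t\chi(t))'$, and then apply Lemma~\ref{osc} to $M(v)$:
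\begin{equation}\label{phi}
\varphi(\lambda)=-\frac c2\int_{-\lambda}^\lambda\psi(\tau/\lambda)\,r(\tau)\,d\tau=-\frac c2\,\re\big(aM(v(0))\big)+O(c^2)\,.
\end{equation}

Put $u_0=z/\lambda$. By~\eqref{v}, $v(0)=u_0+O(|c|)$, so that~\eqref{v} and~\eqref{phi} give
\begin{align*}
u(\lambda)&=u_0+c\Big(X_{\re(aM)}(u_0)-\frac12\,\re\big(aM(u_0)\big)X_Q(u_0)\Big)+O(c^2)\\
&=u_0+c\,X_{K_*}(u_0)+O(c^2)\,,
\end{align*}
where we have used $Q(u_0)=1$. Multiplying by $\lambda\le|z|$, we find
$$
|S_c(z)-z-cX_{K_*}(z)|\le Cc^2|z|\,,\qquad\text{whenever }Q(z)\ge c^{-2}\,.
$$
This proves the proposition, and with it Theorems~\ref{main1} and~\ref{main2}{\em (b)}.
\end{proof}

\section{Appendix: multiplicity below the threshold}

Here we prove Theorem~\ref{main2}{\em (a)}. The scheme is that of~\cite{BahBer1,Rab1,Str1}, applied to the dual action functional of Clarke and Ekeland~\cite{Eke}. The lower bound uses the Borsuk--Ulam theorem as in the theory of $n$-widths~\cite{Pin}. The method is not new, but we give the details because our leading part depends on time. The letters $c$ and $C$ denote positive constants which may change from line to line.

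\subsection{The dual functional}

We may assume $T=2\pi$. Put $\mu=2m$, $p=\mu/(\mu-1)\in\,]1,2[$ and $\alpha=\sigma/\mu$. Choose a positive number $\kappa\notin\Z$ such that $G=H+\kappa|z|^2/2$ has Hessian at least $\Id$. Its Legendre transform $G^*$ with respect to $z$ is smooth, and $\nabla G^*(t,\cdot)$ is the inverse of $\nabla G(t,\cdot)$. For $u=\nabla G(t,z)$ we have $u=\nabla P+O(1+|z|)$, and
$$
\langle u,z\rangle=\mu P+O(1+|z|^2)\,,\qquad G^*(t,u)=(\mu-1)P+O(1+|z|^2)\,.
$$
Hence, for any fixed $\vartheta\in\,]p,2[$,
\begin{gather*}
c|u|^p-C\le G^*(t,u)\le C(1+|u|^p)\,,\qquad|\nabla G^*(t,u)|\le C(1+|u|^{p-1})\,,\\
\langle u,\nabla G^*(t,u)\rangle\le\vartheta\,G^*(t,u)+C\,.
\end{gather*}
Moreover, taking $z=\nabla G^*(t,-u)$ and using that $P$ is even,
$$
G^*(t,-u)\le\langle u,-z\rangle-G(t,-z)+C(1+|z|^\sigma)\le G^*(t,u)+C(1+|u|^{p\alpha})\,.
$$

Let $L^p=L^p(\R/2\pi\Z,\C^N)$, with norm $\|\cdot\|_p$. The operator $A=(-i\,d/dt+\kappa)^{-1}$ is symmetric, and compact from $L^p$ into the continuous functions. The functional
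$$
\Psi(u)=\int_0^{2\pi}\Big(G^*(t,u)-\frac12\langle Au,u\rangle\Big)dt
$$
is of class $C^1$ on $L^p$. If $u$ is a critical point, then $z=Au$ is a $2\pi$-periodic solution of $(HS)$ and $u=\nabla G(t,z)$. The estimates above give
\begin{align}
\Psi'(u)u&\le2\Psi(u)-c\|u\|_p^p+C\,,\label{AR}\\
\Psi(-u)&\le\Psi(u)+C(1+\|u\|_p^{p\alpha})\,.\label{asym}
\end{align}
By~\eqref{AR}, every Palais--Smale sequence $(u_n)$ is bounded. Along a subsequence, $\nabla G^*(t,u_n)=Au_n+o(1)$ converges in $L^\mu$, and applying $\nabla G$ we see that $u_n$ converges in $L^p$. Thus the Palais--Smale condition holds.

\subsection{Two estimates for the minimax levels}

Choose real subspaces $E_1\subset E_2\subset\cdots$, with $\dim E_d=d$, consisting of trigonometric polynomials with positive frequencies. On each of them the form $\int\langle Au,u\rangle$ is positive definite, so that $\Psi\to-\infty$ at infinity. Let $\Gamma_d$ be the set of odd continuous maps $h:E_d\to L^p$ which coincide with a positive multiple of the identity outside a bounded set, and define
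$$
c_d=\inf_{h\in\Gamma_d}\ \sup_{E_d}\,\Psi\circ h<+\infty\,.
$$

\begin{lemma}\label{lower}
One has $c_{2Nk+1}\ge c\,k^{\mu/(\mu-2)}-C$, for every $k\ge1$.
\end{lemma}

\begin{proof}
Let $h\in\Gamma_{2Nk+1}$ and $\varrho>0$. For $v\in L^p$, let $0=t_0<t_1<\dots<t_k=2\pi$ be the points which divide the integral of $|v|+\varrho$ into $k$ equal parts. They are even continuous functions of $v$, so that
$$
v\mapsto\big(Av(t_1),\dots,Av(t_k)\big)\in\R^{2Nk}
$$
is odd and continuous. We compose it with $h$ and apply the Borsuk--Ulam theorem on the boundary of $\{u:\|h(u)\|_p<\varrho\}$, which is a bounded symmetric neighborhood of the origin. We find $v$ in the image of $h$ such that $\|v\|_p=\varrho$ and $Av$ vanishes at all the points $t_j$. Since $|(e^{i\kappa t}Av)'|=|v|$, it follows that $\sup|Av|\le C\varrho/k$. Therefore
$$
\Psi(v)\ge c\varrho^p-C\varrho^2/k-C\,.
$$
We conclude by taking $\varrho^{2-p}$ equal to a small fixed multiple of $k$, since $p/(2-p)=\mu/(\mu-2)$.
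\end{proof}

\begin{lemma}\label{upper}
Suppose that $\Psi$ has no critical values above $b_0\ge1$. Then $c_{d+1}\le b+Cb^\alpha$ for every $b>\max\{c_d,b_0\}$, with $C$ independent of $d$ and $b$.
\end{lemma}

\begin{proof}
Take $h\in\Gamma_d$ with $\Psi\circ h\le b$ and $h(u)=\lambda u$ for large $u$. Write $E_{d+1}=E_d\oplus\R e$, and extend $h$ to a half-space by
$$
h(u+se)=\lambda(u+se)+\max\{1-s,0\}\,(h(u)-\lambda u)\,,\qquad s\ge0\,.
$$
On this half-space, $\Psi\circ h$ is bounded above and tends to $-\infty$ at infinity. By the Palais--Smale condition, a pseudogradient flow (see~\cite[Appendix~A]{Rab2}) carries the image of $h$ into $\{\Psi\le b+1\}$ while fixing $\{\Psi\le b\}$. The deformed map agrees with $h$ on $E_d$ and outside a bounded set. Its odd extension is a map $h_1\in\Gamma_{d+1}$, all of whose values have the form $\pm v$ with $\Psi(v)\le b+1$.

\medbreak

Let $\varrho^p=C_1b$, with $C_1$ large. If $\|v\|_p\ge\varrho$ and $1\le s\le2$, then~\eqref{AR} gives $\frac d{ds}\big(s^{-2}\Psi(sv)\big)\le-c\|v\|_p^p$. If, in addition, $\Psi(v)\le b+1$, then the inequalities $1\le s^2\le1+3(s-1)$ and the choice of $C_1$ yield
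\begin{equation}\label{radial}
\Psi(sv)\le b+1-c\,(s-1)\|v\|_p^p\,.
\end{equation}
Choose a continuous function $s=s(\|v\|_p)\in[1,2]$, equal to $1$ for $\|v\|_p\le\varrho$ and to $2$ for $\|v\|_p\ge2\varrho$. With this choice,~\eqref{radial} holds whenever $\Psi(v)\le b+1$, and~\eqref{asym} gives
$$
\Psi(\pm sv)\le b+1-c\,(s-1)\|v\|_p^p+C(1+\|v\|_p^{p\alpha})\,.
$$
The right-hand side is at most $b+Cb^\alpha$ if $\|v\|_p\le2\varrho$. Otherwise it is at most $b+C$, because $s=2$ and $\alpha<1$. Since $s(\|h_1\|_p)\,h_1\in\Gamma_{d+1}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}(a)]
If the set of $2\pi$-periodic solutions were bounded, the critical values of $\Psi$ would be bounded above by some $b_0\ge1$. By Lemma~\ref{upper}, the numbers $b_d=\max\{c_d,b_0\}$ would satisfy $b_{d+1}\le b_d+Cb_d^\alpha$, and hence $b_{d+1}^{1-\alpha}\le b_d^{1-\alpha}+C$. Thus $c_d\le C\,d^{\,\mu/(\mu-\sigma)}$. Since $\sigma<2$, this contradicts Lemma~\ref{lower}.
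\end{proof}

\end{document}
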